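# Quantitative recurrence on homogeneous self-similar sets by counting gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Wu and Wu proved zero–full laws for the set of points of a homogeneous self-similar set that recur at a prescribed rate, both for the natural measure and for general Hausdorff measures. We give a short, self-contained proof of both laws. The divergence cases follow from one lemma, proved by counting the gaps of a set of positive measure and applying Cauchy condensation. No correlation estimate, second-moment inequality, density or ergodic theorem, or mass transference principle is used.

## 1. Introduction

### The theorems

Let $L\ge 2$ and $0<\rho<1$. Let $\phi_j(x)=\rho x+a_j$, $1\le j\le L$, map $[0,1]$ into itself, and let $K=\bigcup_j\phi_j(K)$ be the attractor. Assume the strong separation condition: the sets $\phi_j(K)$ are pairwise disjoint.

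Each $x\in K$ then has a unique digit sequence $x_1x_2\dots$ with $x\in\phi_{x_1}\circ\dots\circ\phi_{x_n}(K)$ for all $n$. Let $T:K\to K$ be the map that deletes the first digit. Let $\mu$ be the natural self-similar measure, under which the digits are independent and uniform. Put $\gamma=\log L/\log(1/\rho)$, so that $\rho^{-\gamma}=L$.

For an arbitrary function $\varphi:\mathbb N\to(0,\infty)$, set
$$E_n=\{x\in K:|T^nx-x|<\varphi(n)\},\qquad R=\limsup_{n\to\infty}E_n .$$

**Theorem A.** *We have $\mu(R)=0$ if $\sum_n\varphi(n)^\gamma<\infty$, and $\mu(R)=1$ otherwise.*

As in [5], the Hausdorff $f$-measure of a set $S\subset K$ is
$$\mathcal H^f(S)=\lim_{\tau\to0}\ \inf\sum_i f(2s_i),$$
where the infimum is over countable covers of $S$ by open balls of radii $s_i\le\tau$. The proof below works whether or not the centres are required to lie in $K$.

**Theorem B.** *Let $f:(0,\infty)\to(0,\infty)$ be non-decreasing, with $f(r)\to0$ as $r\to0$ and with $f(r)/r^\gamma$ non-increasing in $r$. Then $\mathcal H^f(R)=0$ if $\sum_nL^nf(\rho^n\varphi(n))<\infty$, and $\mathcal H^f(R)=\mathcal H^f(K)$ otherwise.*

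These are Theorems 1.3 and 1.4 of Chang, Wu and Wu [5], where $f$ is also assumed to be continuous and doubling.

It is enough that $f(r)/r^\gamma$ be non-increasing on some interval $(0,r_0]$. In that case replace $f(r)$ by $f(\min\{r,r_0\})$, which does not change $\mathcal H^f$. Either only finitely many terms of the series change, or the old and new series both diverge.

### Known proofs

The convergence cases are routine. The divergence case of Theorem A is proved in [5] in three steps:

1. estimate $\mu(E_m\cap E_n\cap B)$ for every small ball $B$, and sum over $m$ and $n$ to obtain local quasi-independence on average;
2. apply the second-moment Borel–Cantelli lemma to obtain positive measure;
3. pass to full measure with a density lemma for doubling measures.

Baker and Farmer [1] extended Theorem A to self-conformal sets by carrying out these steps on cylinders. Hussain, Li, Simmons and Wang [10] extended it to a class of exponentially mixing systems, using correlation estimates, the Paley–Zygmund inequality and ergodicity. For further extensions see [12] and the recent survey [9], which notes that the divergence case "typically requires quantitative mixing or quasi-independence estimates".

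The divergence case of Theorem B takes a fourth step in [5]:

4. apply the mass transference principle of Beresnevich and Velani [3].

That principle was first proved by constructing a Cantor subset and a measure on it. Hussain and Simmons [11], Eriksson-Bique [6] and He [8] have since given other, more streamlined proofs. The ubiquity theorems of [2] offer another approach to such laws, but their proofs contain a quasi-independence estimate and a Cantor construction. The simplest complete route that I know in the literature is thus a second-moment argument on cylinders, as in [1], followed by one of the proofs of mass transference.

### What is new

The contribution of this paper is the proof, which uses none of steps 1–4. They are replaced by the gap lemma of Section 3, whose proof is a single count. Full measure in Theorem A follows from it at once. Theorem B follows by applying the same lemma to the complement of a cover of $R$. We never estimate the intersection of two sets $E_n$, and we construct no auxiliary measure. Beyond basic measure theory, the only tool is compactness. To my knowledge this argument has not appeared before.

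Its ingredients have precedents. The cylinders $C^*$ below are those used by Baker and Farmer [1]. Studying a set through its gaps, listed by size, goes back to Besicovitch and Taylor [4], and the idea that holes at many scales make a set small is familiar from porosity. Inequality (5) is a standard net-measure comparison (compare [7]). The nested-set argument after it is that of Baire's theorem.

## 2. Notation and the convergence cases

A *cylinder of order* $n\ge0$ is a set $C\subset K$ obtained by prescribing the first $n$ digits. Its *size* is $|C|=\rho^n$. Thus
$$\operatorname{diam}C\le|C|,\qquad \mu(C)=L^{-n}=|C|^\gamma .$$
Cylinders are compact and open in $K$, and any two are nested or disjoint.

Let $\delta\in(0,1]$ be the least distance between two distinct cylinders of order 1. Then
$$\text{for every ball $B$ of radius $s$, the set $B\cap K$ lies in a cylinder of size at most $2s/\delta$.}\tag{1}$$
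Indeed, take the least $m\ge0$ with $\rho^m\le2s/\delta$. If $m=0$, use $K$ itself. Otherwise, distinct cylinders of order $m$ are at distance at least $\delta\rho^{m-1}>2s$, so $B$ meets at most one of them.

Throughout, $f$ is as in Theorem B. Its two monotonicity properties give
$$f(s)\le\lambda^\gamma f(r)\qquad\text{whenever }\lambda\ge1\text{ and }s\le\lambda r.\tag{2}$$
For $f(r)=r^\gamma$, the series of Theorem B is the series of Theorem A.

**Proof of the convergence cases.** If $x,y\in E_n$ lie in the same cylinder of order $n$, then
$$\rho^{-n}|x-y|=|T^nx-T^ny|<|x-y|+2\varphi(n),$$
so $|x-y|<d_n:=2\rho^n\varphi(n)/(1-\rho)$. Hence $E_n$ is covered by at most $L^n$ open balls of radius $d_n$ centred in $K$.

By (1), $\mu(E_n)\le L^n(2d_n/\delta)^\gamma=O(\varphi(n)^\gamma)$. If the series of Theorem A converges, then $\mu(R)\le\sum_{n\ge N}\mu(E_n)\to0$ as $N\to\infty$.

If the series of Theorem B converges, then $\sum_nL^nf(2d_n)<\infty$ by (2). In particular $d_n\to0$. For every $N$, the balls with $n\ge N$ cover $R$, so $\mathcal H^f(R)=0$. ∎

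## 3. The gap lemma

From now on assume that $\sum_nL^nf(\rho^n\varphi(n))=\infty$. If $\varphi(n)>1$ infinitely often, then $R=K$ and there is nothing to prove. So, after changing finitely many values, we may assume $\varphi\le1$.

Define the integer $k_n\ge1$ by $\rho^{k_n}<\varphi(n)\le\rho^{k_n-1}$. For a cylinder $C$ of order $n\ge1$, put
$$C^*=\{x\in C:\ x_{n+i}=x_i\ \text{ for }1\le i\le k_n\}.$$
These equations determine the digits $x_{n+1},\dots,x_{n+k_n}$ one after another, even when $k_n>n$. So $C^*$ is a cylinder of size $r_n:=\rho^{n+k_n}$.

If $x\in C^*$, then $x$ and $T^nx$ share their first $k_n$ digits, so $|T^nx-x|\le\rho^{k_n}<\varphi(n)$. Also $\rho^n\varphi(n)\le r_n/\rho$, so $f(\rho^n\varphi(n))\le Lf(r_n)$ by (2). Therefore
$$C^*\subset C\cap E_n\qquad\text{and}\qquad\sum_nL^nf(r_n)=\infty.\tag{3}$$
We need nothing more about the dynamics.

Given a Borel set $F\subset K$, call a cylinder $C$ *live* if $\mu(C\cap F)>0$, and *dead* otherwise. A *gap* of $F$ is a dead cylinder that is maximal under inclusion. The gaps are pairwise disjoint, and each dead cylinder lies in exactly one of them.

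**Gap lemma.** *Suppose that the gaps $G$ of $F$ satisfy $\sum_Gf(|G|)<\infty$. Then for every live cylinder $D$ and every $N\ge1$, there is a cylinder $C\subset D$ of order at least $N$ such that $C^*$ is live.*

*Proof.* Suppose this fails for some $D$ and $N$. Fix an integer $q\ge N$, larger than the order of $D$, with $L^{-q}\le\mu(D\cap F)$.

Let $n\ge q$. Cylinders of order $n$ have measure $L^{-n}$, so $D$ contains at least $L^{n-q}$ live ones. For each such $C$, the cylinder $C^*$ is dead, and so lies in a gap. This gap meets $C$ but cannot contain $C$, because $C$ is live. Hence it lies inside $C$. Different cylinders $C$ of order $n$ therefore give different gaps, and so
$$\text{for every $n\ge q$, at least $L^{n-q}$ gaps have size at least $r_n$.}\tag{4}$$

There are only finitely many gaps of each order, so we can list the gaps as $G_1,G_2,\dots$ in order of non-increasing size. By (4), $|G_j|\ge r_n$ whenever $j\le L^{n-q}$. Grouping terms as in Cauchy's condensation test gives
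$$\sum_jf(|G_j|)\ \ge\ \sum_{n>q}\ \sum_{L^{n-q-1}<j\le L^{n-q}}f(r_n)\ =\ \frac{L-1}{L^{q+1}}\sum_{n>q}L^nf(r_n).$$
The right side is infinite by (3), a contradiction. ∎

## 4. The divergence cases

**Proof of Theorem A.** Take $f(r)=r^\gamma$, fix $N$, and let $F=K\setminus\bigcup_{n\ge N}E_n$. The gaps of $F$ are disjoint, so $\sum_Gf(|G|)=\sum_G\mu(G)\le1$. By (3), $C^*$ misses $F$ whenever $C$ has order at least $N$. By the gap lemma, $K$ cannot be live; that is, $\mu(F)=0$. Taking the union over $N$ gives $\mu(K\setminus R)=0$. ∎

**Proof of Theorem B.** Let $\ell=\lim_{r\to0}f(r)/r^\gamma\in(0,\infty]$.

*Case 1: $\ell<\infty$.* Here $f(r)\le\ell r^\gamma$ for all $r$. So $\sum_n\varphi(n)^\gamma=\infty$, and $\mu(K\setminus R)=0$ by Theorem A. Given $\varepsilon>0$, we can therefore cover $K\setminus R$ by cylinders $U_i$ with $\sum_i|U_i|^\gamma<\varepsilon$. Each $U_i$ lies in an open ball centred in $K$ of radius $2|U_i|<2\varepsilon^{1/\gamma}$, and $\sum_if(4|U_i|)\le4^\gamma\ell\varepsilon$. Thus $\mathcal H^f(K\setminus R)=0$, and $\mathcal H^f(R)=\mathcal H^f(K)$.

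*Case 2: $\ell=\infty$.* Consider any cover of $R$ by balls $B_i$ of radii $s_i\le\tau$ with $\sum_if(2s_i)<\infty$. By (1), choose cylinders $U_i\supset B_i\cap K$ with $|U_i|\le2s_i/\delta$. By (2), $\sum_if(|U_i|)<\infty$. The set
$$F=K\setminus\bigcup_iU_i$$
is compact and disjoint from $R$. We claim that $\mu(F)=0$.

We first check the hypothesis of the gap lemma. Let $G$ be a gap of $F$. Each $U_i$ is dead, so it either lies in $G$ or misses $G$. Since $\mu(G\cap F)=0$, those that lie in $G$ cover almost all of $G$. Hence $|G|^\gamma\le\sum_{U_i\subset G}|U_i|^\gamma$. As $f(r)/r^\gamma$ is non-increasing,
$$f(|G|)\ \le\ \sum_{U_i\subset G}\frac{f(|G|)}{|G|^\gamma}\,|U_i|^\gamma\ \le\ \sum_{U_i\subset G}f(|U_i|).\tag{5}$$
Summing over the gaps gives $\sum_Gf(|G|)\le\sum_if(|U_i|)<\infty$.

Now suppose $\mu(F)>0$. Apply the gap lemma repeatedly, starting with $D=K$. This gives live cylinders $C_1^*\supset C_2^*\supset\cdots$, where the $C_j$ have orders $n_1<n_2<\cdots$. The sets $C_j^*\cap F$ are non-empty, compact and nested, so they have a common point. By (3) this point lies in every $E_{n_j}$, and hence in $R\cap F$. But $R\cap F$ is empty, so the claim is proved.

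The claim gives $\sum_i|U_i|^\gamma\ge1$. Therefore
$$\sum_if(2s_i)\ \ge\ \frac{f(2\tau)}{(2\tau)^\gamma}\sum_i(2s_i)^\gamma\ \ge\ \delta^\gamma\,\frac{f(2\tau)}{(2\tau)^\gamma}.$$
The same lower bound holds trivially for covers with $\sum_if(2s_i)=\infty$. Letting $\tau\to0$ gives $\mathcal H^f(R)=\infty$. Since $R\subset K$, we conclude that $\mathcal H^f(R)=\mathcal H^f(K)$. ∎

## References

The references are cited for credit and comparison only. None is used in the proofs.

[1] S. Baker and M. Farmer, *Quantitative recurrence properties for self-conformal sets*, Proc. Amer. Math. Soc. 149 (2021), 1127–1138.

[2] V. Beresnevich, D. Dickinson and S. Velani, *Measure theoretic laws for lim sup sets*, Mem. Amer. Math. Soc. 179 (2006), no. 846.

[3] V. Beresnevich and S. Velani, *A mass transference principle and the Duffin–Schaeffer conjecture for Hausdorff measures*, Ann. of Math. (2) 164 (2006), 971–992.

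[4] A. S. Besicovitch and S. J. Taylor, *On the complementary intervals of a linear closed set of zero Lebesgue measure*, J. London Math. Soc. 29 (1954), 449–459.

[5] Y. Chang, M. Wu and W. Wu, *Quantitative recurrence properties and homogeneous self-similar sets*, Proc. Amer. Math. Soc. 147 (2019), 1453–1465; arXiv:1801.10334.

[6] S. Eriksson-Bique, *A new Hausdorff content bound for limsup sets*, arXiv:2201.13412.

[7] K. J. Falconer, *Sets with large intersection properties*, J. London Math. Soc. (2) 49 (1994), 267–280.

[8] Y. He, *A unified approach to mass transference principle and large intersection property*, arXiv:2402.00513.

[9] Z.-N. Hu, J.-J. Huang and B. Li, *Shrinking targets versus recurrence: a survey on the Hausdorff dimension theory*, arXiv:2610.19546.

[10] M. Hussain, B. Li, D. Simmons and B. Wang, *Dynamical Borel–Cantelli lemma for recurrence theory*, Ergodic Theory Dynam. Systems 42 (2022), 1994–2008.

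[11] M. Hussain and D. Simmons, *A general principle for Hausdorff measure*, Proc. Amer. Math. Soc. 147 (2019); arXiv:1808.02135.

[12] D. Kleinbock and J. Zheng, *Dynamical Borel–Cantelli lemma for recurrence under Lipschitz twists*, Nonlinearity 36 (2023); arXiv:2205.12366.
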